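\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Rep}{\mathrm{R}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cat}[1]{\mathcal{#1}}
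\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[The spectrum of the full Kasparov category]{The spectrum of the full equivariant Kasparov category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Lie group $G$, we determine the Balmer spectrum of the Kasparov category of all separable $G$-C*-algebras in terms of the representation ring of $G$ and the spectrum for a torus. For finite $G$, the spectrum is stratified by spectra of non-equivariant KK-theory with cyclotomic coefficients. No bootstrap, nuclearity or dualizability hypothesis is imposed.
\end{abstract}

\subjclass[2020]{19K35, 19L47, 18G80}
\keywords{Equivariant Kasparov theory, Balmer spectrum, Quillen stratification}

\maketitle

\section{Introduction and results}

Let $G$ be a compact Lie group. The separable $G$-C*-algebras, with Kasparov's groups as morphisms and with the minimal tensor product, form a tensor triangulated category $\KK^G$ \cite{Kas88,MN06}. Its Balmer spectrum $\Spc\KK^G$ \cite{Bal05} records when a tensor power of one algebra can be built from another by cones, retracts and tensor products. Dell'Ambrogio \cite{Del10} proposed the study of such spectra with the Baum--Connes conjecture in view. Balmer \cite[Cor.\,8.8]{Bal10} constructed a continuous surjection
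\[
\rho_G\colon \Spc\KK^G\longrightarrow\Spec\Rep(G)
\]
onto the Zariski spectrum of the representation ring.

Later computations have concerned the subcategory $\Cell(G)$ of cell algebras, which is generated by the algebras $C(G/H)$. Dell'Ambrogio and Meyer \cite{DM20} showed that the compact cell algebras have spectrum $\Spec\Rep(G)$ when $G$ has prime order. Dell'Ambrogio and Martos \cite{DMa24} extended this to finite groups whose nontrivial elements have prime order, and rationally to all finite groups. Barthel, Castellana, Heard, Naumann and Pol \cite{BCHNP} treated modules over equivariant K-theory for all finite groups; see \cite{BD26} for the relation between the two settings. For $\KK^G$ itself, \cite{DM20} records the surjectivity of $\rho_G$ as the most general fact known.

This article treats the whole category. Here $\rho_G$ is not injective even for the trivial group (Remark~\ref{Rem:limits}), so the problem is to find what the group contributes to the spectrum. Our main result says that it contributes its representation ring and nothing else.

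\begin{Thm}[See Section~\ref{sec:spc}]\label{Thm:main}
Let $G$ be a compact Lie group. Choose unitary representations $V_1,\dots,V_m$ that generate the ring $\Rep(G)$, and regard $G$ as a subgroup of $U=\prod_i\mathrm U(V_i)$. Let $T\le U$ be a maximal torus and $W$ its Weyl group. The restriction functors induce homeomorphisms
\[
(\Spc\KK^T)/W\ \cong\ \Spc\KK^U
\qquad\text{and}\qquad
\Spc\KK^G\ \cong\ \rho_U^{-1}\bigl(\Spec\Rep(G)\bigr).
\]
In other words,
\[
\Spc\KK^G\ \cong\ \bigl((\Spc\KK^T)/W\bigr)\times_{\Spec\Rep(U)}\Spec\Rep(G).
\]
\end{Thm}

The ring $\Rep(G)$ is finitely generated by \cite{Seg68}, so the $V_i$ exist, and $\Spec\Rep(G)$ is a closed subset of $\Spec\Rep(U)$. Every $T$-C*-algebra is built in finitely many steps from a trivial action (Lemma~\ref{Lem:PV}). Thus $\KK^T$ plays the role of ordinary KK-theory with coefficients in the Laurent polynomial ring $\Rep(T)$.

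By an \emph{ideal} we mean a thick tensor ideal. It is \emph{radical} if it contains every object of which it contains a tensor power. Let $a_1,\dots,a_r$ generate the kernel of $\Rep(U)\to\Rep(G)$.

\begin{Cor}\label{Cor:ideals}
Let $G$ be a compact Lie group.
\begin{enumerate}[\rm(1)]
\item Radical ideals of $\KK^G$ correspond bijectively to the $W$-invariant radical ideals of $\KK^T$ that lie in the radical ideal generated by $\bigotimes_j\cone(a_j)$.
\item Every separable $G$-C*-algebra generates the same radical ideal as one obtained from a trivial action by finitely many suspensions, cones and retracts.
\end{enumerate}
\end{Cor}

For finite groups the torus can be eliminated. Let $\Lambda_n=\Z[\zeta,1/n]$, where $\zeta$ is a primitive $n$-th root of unity. Let $\KK\otimes\Lambda_n$ be the idempotent completion of the category of separable C*-algebras with morphism groups $\KK(A,B)\otimes\Lambda_n$. We shall see that it is tensor triangulated, its exact triangles being the retracts of exact triangles of $\KK$.

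\begin{Thm}[See Section~\ref{sec:cyclic}]\label{Thm:finite}
For a finite group $G$ there is a decomposition into locally closed subspaces
\[
\Spc\KK^G=\bigsqcup_{(C)}\Spc\bigl(\KK\otimes\Lambda_{|C|}\bigr)\big/N_G(C).
\]
Here $C$ runs through the conjugacy classes of cyclic subgroups, and the normalizer acts by Galois automorphisms of $\Lambda_{|C|}$. For any countable discrete group $G$, the same formula describes the union of the supports of the algebras $C_0(G/H)$ with $H$ finite.
\end{Thm}

Both theorems come from a stratification of $\Spc\KK^G$ over the abelian subgroups (Theorem~\ref{Thm:quillen}). Its form is that of Quillen's theorem in group cohomology \cite{Qui71} and of Segal's description of $\Spec\Rep(G)$ \cite{Seg68}. The passage to abelian subgroups uses flag manifolds, following Atiyah \cite{Ati68}; related reductions in KK-theory are due to Arano and Kubota \cite{AK18}. For subgroups of finite index, restriction is a separable extension \cite{BDS15}, and the fibres of the map on spectra are described in \cite{Bal16}. That theory does not cover subgroups of positive codimension. The other usual tools need rigid objects or compact generators.

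The main difficulty is already present for abelian $G$. An element $g\in G$ acts on each $G$-C*-algebra $A$ by an equivariant automorphism, whose class in $\KK^G(A,A)$ we call the \emph{twist}. If the twist minus the identity is invertible, then induction to a torus annihilates $A$. We get around this by passing to tensor powers. Among $n$ roots of unity of order dividing $n$, some nonempty block has product $1$. A categorical form of this zero-sum principle shows that every algebra has the same support as one whose action extends to a torus (Proposition~\ref{Prop:toral}). For such algebras induction does not lose support (Lemma~\ref{Lem:lower}).

The twist also accounts for the difference between the equivariant bootstrap class and the ordinary universal coefficient theorem (UCT). For a finite abelian group $H$, put $e_H=\prod_{\chi\ne1}(1-\chi)\in\Rep(H)$. For an $H$-C*-algebra $A$, let $A[e_H^{-1}]$ be the homotopy colimit of iterated multiplication by $e_H$.

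\begin{Thm}[See Section~\ref{sec:boot}]\label{Thm:boot}
Let $G$ be finite. A separable $G$-C*-algebra $A$ lies in $\Cell(G)$ if and only if, for each cyclic subgroup $C\le G$,
\begin{enumerate}[\rm(1)]
\item $A\rtimes C$ satisfies the UCT, and
\item the twist by a generator of $C$ is the identity on $A[e_C^{-1}]$.
\end{enumerate}
Condition \textup{(2)} holds automatically if $A$ is idempotent, that is, if there is a morphism $u\colon\unit\to A$ in $\KK^G$ for which $u\otimes 1_A$ is invertible.
\end{Thm}

Idempotent algebras are the KK-theoretic counterpart of the strongly self-absorbing actions studied in \cite{IO26}.

These results are relative. We do not compute $\Spc\KK$ or its analogue for a torus, and we do not decide whether a nuclear algebra can violate condition~(2).

\section{The Balmer spectrum}\label{sec:ttg}

Let $\cat K$ be an essentially small tensor triangulated category with unit $\unit$. We write $\ideal{-}$, $\Thick(-)$ and $\Loc(-)$ for the ideal, the thick subcategory and the localizing subcategory generated by some objects. Localizing subcategories are closed under countable coproducts.

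The points of $\Spc\cat K$ are the prime ideals. The \emph{supports} $\supp A=\{P\mid A\notin P\}$ form a basis of closed sets. Support turns direct sums into unions and tensor products into intersections. The following facts from \cite{Bal05,Bal10} need no rigidity.
\begin{enumerate}[(S1)]
\item An ideal that is disjoint from a tensor-multiplicative family of objects lies in a prime that is disjoint from that family \cite[Lem.\,2.2]{Bal05}.
\item We have $\supp A\subseteq\supp B$ if and only if a tensor power of $A$ lies in $\ideal B$. Radical ideals correspond bijectively to unions of supports \cite[\S4]{Bal05}.
\item An exact tensor functor $F\colon\cat K\to\cat L$ induces a continuous map $\Spc F\colon Q\mapsto F^{-1}Q$. The preimage of $\supp A$ under it is $\supp FA$.
\item There is a natural continuous map $\rho\colon\Spc\cat K\to\Spec\End(\unit)$ such that $f\in\rho(P)$ if and only if $P\in\supp\cone(f)$ \cite[Thm.\,5.3]{Bal10}.
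\end{enumerate}

\begin{Rem}\label{Rem:embedding}
A prime is determined by the supports that contain it. So if every support in $\Spc\cat L$ has the form $\supp FA$, then $\Spc F$ is a topological embedding by (S3).
\end{Rem}

\begin{Lem}\label{Lem:image}
Let $F\colon\cat K\to\cat L$ be an exact tensor functor. Let $I\colon\cat L\to\cat K$ be an exact functor with $I(E\otimes FA)\cong I(E)\otimes A$ for all $E$ and $A$.
\begin{enumerate}[\rm(1)]
\item If $P\in\Spc\cat K$ is not in the image of $\supp E$, then $I(\ideal{E^{\otimes k}})\subseteq P$ for some $k\ge1$.
\item For every $E\in\cat L$, the support of $I(E)$ lies in the image of $\Spc F$.
\end{enumerate}
\end{Lem}

\begin{proof}
Consider the ideal $\bigcup_{M\in P}\ideal{FM}$ and the multiplicative family of objects $E^{\otimes k}\otimes FN$ with $k\ge0$ and $N\notin P$. If they were disjoint, (S1) would give a point of $\supp E$ over $P$. Hence $E^{\otimes k}\otimes FN\in\ideal{FM}$ for some $M\in P$ and $N\notin P$, and we may take $k\ge1$. It follows that $E'\otimes FN\in\ideal{FM}$ for all $E'\in\ideal{E^{\otimes k}}$.

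The ideal $\ideal{FM}$ is the thick subcategory generated by the objects $B\otimes FM$, so $I$ maps it into $\ideal M\subseteq P$. Thus $I(E')\otimes N\in P$, and so $I(E')\in P$. This proves (1). Part (2) follows by applying (1) to the unit object.
\end{proof}

\section{Restriction and induction}\label{sec:ind}

In this section $G$ is a compact Lie group or a countable discrete group. From now on, \emph{abelian subgroups are understood to be compact}.

\begin{Not}
Put $X_G=\Spc\KK^G$. A homomorphism $c\colon H\to G$ gives an exact tensor functor $c^*\colon\KK^G\to\KK^H$, and hence a map $c_*\colon X_H\to X_G$. For the inclusion of a subgroup we denote this map by $\pi_H$. If $c\colon H\to K$ is conjugation by an element of $G$, then $\pi_K\circ c_*=\pi_H$, because that element intertwines the two restrictions of any $G$-action.
\end{Not}

For a compact subgroup $H\le G$ and an $H$-algebra $(B,\beta)$, let
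\[
\Ind_H^GB=\{f\in C_0(G,B)\mid f(xh)=\beta_h^{-1}f(x)\text{ for }x\in G,\ h\in H\},
\]
with $G$ acting by left translation. This functor is exact and preserves countable coproducts. Together with restriction it satisfies the hypothesis of Lemma~\ref{Lem:image}. An extension with an equivariant completely positive contractive section gives an exact triangle. For these facts see \cite{MN06}.

A compact smooth manifold $Y$ with a smooth action of a compact Lie group is a finite equivariant CW complex \cite{Ill83}. If $Y_d$ denotes its $d$-skeleton, then $C(Y_d)\to C(Y_{d-1})$ has a completely positive contractive section, which becomes equivariant after averaging. So $C(Y)$ lies in the thick subcategory generated by the function algebras of finitely many orbits.

By equivariant Bott periodicity, the algebra of functions on the unit circle in a character $\chi$ is isomorphic to $\cone(1-\chi)$, up to suspension. Let $L$ be a closed subgroup of a torus $T$, and let $\chi_1,\dots,\chi_d$ be a basis for the characters of $T/L$. Then, up to suspension,
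\begin{equation}\label{eq:koszul}
C(T/L)\cong\cone(1-\chi_1)\otimes\dots\otimes\cone(1-\chi_d)\quad\text{in }\KK^T.
\end{equation}

\begin{Lem}\label{Lem:cover}
Let $G$ be compact. There are abelian subgroups $H_1,\dots,H_s$ with $\unit\in\Thick(C(G/H_1),\dots,C(G/H_s))$. The images of the maps $\pi_{H_i}$ cover $X_G$. If $G$ is connected, one maximal torus suffices.
\end{Lem}

\begin{proof}
Let $Y$ be the manifold of complete flags in a faithful unitary representation. If $G$ is connected, take instead the quotient of $G$ by a maximal torus. All stabilizers are abelian. The Dolbeault operator of $Y$ has equivariant index $1$, so $\unit$ is a retract of $C(Y)$; compare \cite{Ati68}. This proves the first assertion. The supports of the $C(G/H_i)$ therefore cover $X_G$, and Lemma~\ref{Lem:image}(2) applies.
\end{proof}

The next lemma is a form of the Pimsner--Voiculescu sequence. We use the following standard fact. If a compact group acts freely on a compact space $Y$ and compatibly on a $C(Y)$-algebra, then the crossed product is Morita equivalent to the fixed point algebra. This equivalence is equivariant for any commuting action.

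\begin{Lem}\label{Lem:PV}
Let $K$ be a compact group, $T$ a torus and $E\in\KK^{K\times T}$. Then $E\in\Thick(E\rtimes T)$, where $E\rtimes T$ carries the induced action of $K$ and the trivial action of $T$.
\end{Lem}

\begin{proof}
Let $T_1,T_2$ be copies of $T$, and regard $E$ as a $K\times T_2$-algebra. The functor
\[
\KK^{T_1\times T_2}\longrightarrow\KK^{K\times T_1},\qquad M\longmapsto(M\otimes E)\rtimes T_2,
\]
is well defined by partial descent \cite{CE01}. It is exact because it preserves suspensions and mapping cones. It sends $\unit$ to $E\rtimes T$. It sends $C(T)$, with the two translation actions, to an algebra that is Morita equivalent to $\Ind_T^TE=E$. Finally, $C(T)\in\Thick(\unit)$ by \eqref{eq:koszul} for the diagonal subgroup of $T_1\times T_2$.
\end{proof}

\begin{Def}
Let $H$ be a compact abelian Lie group. An $H$-algebra is \emph{toral} if its action extends to a torus containing $H$.
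\end{Def}

\begin{Lem}\label{Lem:lower}
Let $H\le G$ be abelian and let $B\in\KK^H$ be toral. Then $B$ lies in $\Thick(\Res^G_H\Ind_H^GB)$. In particular, $\pi_H(\supp B)\subseteq\supp\Ind_H^GB$.
\end{Lem}

\begin{proof}
If $G$ is discrete, then $B$ is a direct summand of $\Res^G_H\Ind_H^GB$. So let $G$ be compact, and extend the action $\beta$ to a torus $T\ge H$. Put
\[
E=\{f\in C(G\times T,B)\mid f(xh,h^{-1}t)=\beta_h^{-1}f(x,t)\text{ for }h\in H\}.
\]
Let $H\times T$ act on $E$ by $((h,s)f)(x,t)=f(h^{-1}x,st)$. This is an algebra over the space $Y=G\times_HT$, on which $T$ acts freely. Hence $E\rtimes T$ is isomorphic in $\KK^H$ to $E^T=\Res^G_H\Ind_H^GB$. Let $E'$ be the restriction of $E$ along $h\mapsto(h,h)$. Lemma~\ref{Lem:PV} gives $E'\in\Thick(\Res^G_H\Ind_H^GB)$.

For $f\in E$, the function $\tilde f(x,t)=\beta_t^{-1}f(x,t)$ descends to $Y$. Under $f\mapsto\tilde f$, the action of $(h,h)$ becomes
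\[
(h\tilde f)(x,t)=\beta_h\tilde f(h^{-1}x,ht).
\]
Thus $E'\cong C(Y)\otimes B$ with a diagonal action. The corresponding action of $H$ on $Y$ fixes the class of $(1,1)$. Evaluation at this point makes $B$ a retract of $E'$.
\end{proof}

For abelian subgroups $H,K\le G$, let $\cat R(K,H)$ be the set of pairs $(L,c)$ of the form
\[
L=K\cap xHx^{-1},\qquad c\colon L\to H,\quad c(l)=x^{-1}lx\qquad(x\in G).
\]
We write $\iota\colon L\to K$ for the inclusion.

\begin{Lem}\label{Lem:mackey}
The set $\cat R(K,H)$ is finite. For $B\in\KK^H$,
\[
\Res^G_K\Ind_H^GB\in\bigl\langle\Ind_L^Kc^*B\bigm|(L,c)\in\cat R(K,H)\bigr\rangle.
\]
\end{Lem}

\begin{proof}
Let $K\times H$ act on $G$ by $(k,h)x=kxh^{-1}$. The stabilizer of $x$ is the graph of the corresponding $c$. For an invariant locally closed subset $Y\subseteq G$, put $B(Y)=(C_0(Y)\otimes B)^H$. Then
\[
B(G)=\Res^G_K\Ind_H^GB,\qquad B(KxH)\cong\Ind_L^Kc^*B,
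\]
where the isomorphism sends $f$ to the function $k\mapsto f(kx)$.

If $G$ is discrete, then $H$ and $K$ are finite, and so is $\cat R(K,H)$. The algebra $B(G)$ is the direct sum of the $B(KxH)$. A countable sum of copies of one object is a tensor multiple of that object, so the claim follows.

If $G$ is compact, it is a finite $K\times H$-CW complex. Since $K\times H$ is abelian, the stabilizer is constant on each open equivariant cell. So $\cat R(K,H)$ is finite. The skeleta $Y_d$ give extensions
\[
0\to B(Y_d\setminus Y_{d-1})\to B(Y_d)\to B(Y_{d-1})\to0.
\]
They inherit equivariant completely positive contractive sections from the maps $C(Y_d)\to C(Y_{d-1})$. Each kernel is a finite sum of algebras $C_0(\mathbb R^d)\otimes B(KxH)$.
\end{proof}

\begin{Cor}\label{Cor:upper}
Let $B\in\KK^H$ and $Q\in\supp\Res^G_K\Ind_H^GB$. Then there are $(L,c)\in\cat R(K,H)$ and $R\in X_L$ with $\iota_*R=Q$ and $c_*R\in\supp B$.
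\end{Cor}

\begin{proof}
By Lemma~\ref{Lem:mackey}, it suffices to show that $\supp\Ind_L^KE\subseteq\iota_*(\supp E)$ for $L\le K$ and $E\in\KK^L$. The same lemma, for the ambient abelian group $K$, gives $\Res^K_L\Ind_L^KE\in\ideal E$. Hence, for every $k\ge1$, the object
\[
(\Ind_L^KE)^{\otimes k}\cong\Ind_L^K\bigl(E\otimes(\Res^K_L\Ind_L^KE)^{\otimes(k-1)}\bigr)
\]
is induced from $\ideal{E^{\otimes k}}$. By Lemma~\ref{Lem:image}(1), a prime outside $\iota_*(\supp E)$ contains one of these powers. So it contains $\Ind_L^KE$.
\end{proof}

\section{Abelian groups}\label{sec:abelian}

Let $H$ be a compact abelian Lie group. For $h\in H$ and an $H$-algebra $(B,\beta)$, the \emph{twist} is the class
\[
\theta_h(B)=[\beta_h]\in\KK^H(B,B).
\]
It is multiplicative in $h$ and depends only on the connected component of $h$. It also satisfies $\theta_h(B\otimes B')=\theta_h(B)\otimes\theta_h(B')$.

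The following proposition is the central step.

\begin{Prop}\label{Prop:toral}
Let $H$ be a closed subgroup of a torus $T$. For every $B\in\KK^H$ there is $\tilde B\in\KK^T$ with $\supp\Res^T_H\tilde B=\supp B$.
\end{Prop}

\begin{proof}
There is a chain of closed subgroups from $H$ to $T$ whose successive quotients are circles. By (S3), it is enough to prove the statement with $T$ replaced by a compact abelian Lie group $H'\ge H$ such that $H'/H\cong\T$.

Choose a one-parameter subgroup $\gamma\colon\mathbb R\to H'$ lifting $t\mapsto e^{2\pi it}$, and put $h=\gamma(1)^{-1}\in H$. Let $(E,\alpha)$ be an $H$-algebra. Composition with $\gamma$ identifies $\Res^{H'}_H\Ind_H^{H'}E$ with the mapping torus
\[
\{f\in C([0,1],E)\mid f(1)=\alpha_hf(0)\},
\]
on which $H$ acts pointwise. Therefore, up to suspension,
\begin{equation}\label{eq:torus}
\Res^{H'}_H\Ind_H^{H'}E\cong\cone\bigl(1-\theta_h(E)\bigr).
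\end{equation}

Let $n$ be the order of $h$ in $\pi_0H$. Put
\[
\tilde B=\bigoplus_{k=1}^n\Ind_H^{H'}(B^{\otimes k}),\qquad\cat J=\ideal{\Res^{H'}_H\tilde B}.
\]
By \eqref{eq:torus} we have $\cat J\subseteq\ideal B$. It remains to show that $B^{\otimes n}\in\cat J$.

We work in the tensor triangulated quotient $\KK^H/\cat J$ and write $\theta=\theta_h(B)$. By \eqref{eq:torus}, the endomorphism $1-\theta^{\otimes k}$ of $B^{\otimes k}$ is invertible there for $1\le k\le n$. Consider
\[
u_j=\theta^{\otimes j}\otimes1^{\otimes(n-j)}\in\End(B^{\otimes n}),\qquad0\le j\le n.
\]
These elements commute and satisfy $u_j^n=1$. For $i<j$, the difference
\[
u_i-u_j=u_i\circ\bigl(1^{\otimes i}\otimes(1-\theta^{\otimes(j-i)})\otimes1^{\otimes(n-j)}\bigr)
\]
is invertible. The $u_j$ and the inverses of their differences generate a commutative ring. Over this ring, the Vandermonde matrix $(u_j^{\,i})_{0\le i,j\le n}$ has invertible determinant. But its first and last rows are equal. So the ring is zero, and $B^{\otimes n}$ vanishes in the quotient.
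\end{proof}

\begin{Cor}\label{Cor:abelian}
Let $L\le H$ be compact abelian Lie groups. The map $X_L\to X_H$ is an embedding with image $\rho_H^{-1}(\Spec\Rep(L))$.
\end{Cor}

\begin{proof}
Embed $H$ in a torus $T$. By Proposition~\ref{Prop:toral} and Remark~\ref{Rem:embedding}, both $X_L$ and $X_H$ embed in $X_T$. As $\rho$ is natural, it suffices to find the image when $H=T$. That image lies in $\rho_T^{-1}(\Spec\Rep(L))$ by naturality. This set equals $\supp C(T/L)$ by \eqref{eq:koszul} and (S4), so it lies in the image by Lemma~\ref{Lem:image}(2).
\end{proof}

We identify $X_L$ with its image in $X_H$.

\begin{Def}\label{Def:vertex}
Let $S$ be a compact abelian Lie group. A prime of $\Rep(S)=\Z[\widehat S]$ is \emph{faithful} if it contains $1-\chi$ for no character $\chi\ne1$. Let $X_S^\circ\subseteq X_S$ be the preimage under $\rho_S$ of the set of faithful primes.
\end{Def}

Let $Q\in X_H$. The characters $\chi$ with $1-\chi\in\rho_H(Q)$ form a subgroup of $\widehat H$, which is the annihilator of a closed subgroup $S\le H$. By Corollary~\ref{Cor:abelian}, $S$ is the smallest closed subgroup with $Q\in X_S$, and $Q\in X_S^\circ$. We call $(S,Q)$ the \emph{vertex pair} of $Q$. Thus $X_H$ is the disjoint union of the sets $X_S^\circ$ for $S\le H$, and injective homomorphisms carry vertex pairs to vertex pairs.

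\begin{Rem}\label{Rem:cyclic}
If $\Rep(S)$ has a faithful prime, then $\widehat S$ embeds in the multiplicative group of a field. Its torsion subgroup is then cyclic. So $S$ is the product of a torus and a finite cyclic group, and it has a dense cyclic subgroup.
\end{Rem}

\section{Computation of the spectrum}\label{sec:spc}

\begin{Prop}\label{Prop:descent}
Let $G$ be a compact Lie group or a countable discrete group, and let $H,K\le G$ be abelian.
\begin{enumerate}[\rm(1)]
\item The fibres of $\pi_H$ are finite. A point of $X_H$ and a point of $X_K$ have the same image in $X_G$ if and only if their vertex pairs are conjugate in $G$.
\item If $B\in\KK^H$ is toral, then $\pi_H(\supp B)=\supp\Ind_H^GB$.
\item The map $\pi_H$ is closed and sends supports to supports.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Conjugate vertex pairs have the same image. Conversely, fix $P$ in the image of $\pi_H$. The intersection of a chain of primes over $P$ is a prime over $P$. So there is $Q_0\in\pi_H^{-1}(P)$ that is minimal under inclusion. Let $Q\in\pi_K^{-1}(P)$ be arbitrary. We claim that
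\begin{equation}\label{eq:related}
Q=\iota_*R\quad\text{and}\quad Q_0=c_*R\quad\text{for some }(L,c)\in\cat R(K,H),\ R\in X_L.
\end{equation}

For $B\in\KK^H$ with $B\notin Q_0$, let $Z_B$ be the set of triples $(L,c,R)$ with $\iota_*R=Q$ and $c_*R\in\supp B$. It is finite, since $\cat R(K,H)$ is finite and $\iota_*$ is injective. To see that it is nonempty, we may assume by Proposition~\ref{Prop:toral} that $B$ is toral. Then $P\in\supp\Ind_H^GB$ by Lemma~\ref{Lem:lower}. Hence $Q\in\supp\Res^G_K\Ind_H^GB$, and Corollary~\ref{Cor:upper} provides an element of $Z_B$.

Since $Z_{B\otimes B'}=Z_B\cap Z_{B'}$, some triple lies in all the sets $Z_B$. For this triple, $B\notin Q_0$ implies $B\notin c_*R$, so $c_*R\subseteq Q_0$. Also $\pi_H(c_*R)=\pi_K(Q)=P$. Minimality gives $c_*R=Q_0$, which proves \eqref{eq:related}.

It follows that every point over $P$, in any $X_K$, has a vertex pair conjugate to that of $Q_0$. Since each $c_*$ is injective, \eqref{eq:related} also shows that $\pi_K^{-1}(P)$ is finite.

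(2) One inclusion is Lemma~\ref{Lem:lower}. Let $P\in\supp\Ind_H^GB$. By Lemma~\ref{Lem:image}(2) we can write $P=\pi_H(Q)$. Then $Q\in\supp\Res^G_H\Ind_H^GB$, and Corollary~\ref{Cor:upper} gives a point $c_*R\in\supp B$ over $P$.

(3) Supports go to supports by (2) and Proposition~\ref{Prop:toral}. A closed subset of $X_H$ is the intersection of a downward directed family of supports. As the fibres of $\pi_H$ are finite, its image is the intersection of the images of these supports.
\end{proof}

\begin{Thm}\label{Thm:quillen}
Let $G$ be a compact Lie group. Restriction induces a homeomorphism
\[
\colim_H\,\Spc\KK^H\ \xrightarrow{\ \sim\ }\ \Spc\KK^G,
\]
where the colimit is over the closed abelian subgroups and the homomorphisms between them given by conjugation. As a set, $X_G$ is the disjoint union of the $X_S^\circ/N_G(S)$ over the conjugacy classes of topologically cyclic closed subgroups $S$. If $G$ is connected, with maximal torus $T$ and Weyl group $W$, then $X_G\cong X_T/W$.
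\end{Thm}

\begin{proof}
The points of the colimit are the conjugacy classes of vertex pairs. By Lemma~\ref{Lem:cover} and Proposition~\ref{Prop:descent}(1), the map is therefore a continuous bijection. Remark~\ref{Rem:cyclic} gives the decomposition. Finitely many $X_{H_i}$ cover $X_G$ by closed maps, so the bijection is closed.

If $G$ is connected, then $\pi_T$ is a closed surjection that is constant on $W$-orbits. Suppose that $S\le T$ and $xSx^{-1}\le T$. Then $T$ and $x^{-1}Tx$ are maximal tori of the centralizer of $S$, so $x^{-1}Tx=zTz^{-1}$ for some $z$ in that centralizer. The element $xz$ normalizes $T$ and acts on $S$ as $x$ does. Hence the fibres of $\pi_T$ are exactly the $W$-orbits.
\end{proof}

To compare $G$ with $U$ we need a lemma on characters, in the spirit of \cite{Seg68}.

\begin{Lem}\label{Lem:characters}
Let $S,S'$ be abelian subgroups of a compact Lie group $G$.
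\begin{enumerate}[\rm(1)]
\item Suppose that $S$ is topologically cyclic. Let $f\colon S\to S'$ be an isomorphism with $f^*(a|_{S'})=a|_S$ for all $a\in\Rep(G)$. Then $f$ is conjugation by an element of $G$.
\item If faithful primes of $\Rep(S)$ and $\Rep(S')$ have the same preimage in $\Rep(G)$, then $S$ and $S'$ are conjugate.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $s$ generate a dense subgroup of $S$. Every character of $G$ takes the same value at $s$ and $f(s)$. So these elements are conjugate, and the conjugation agrees with $f$ on $S$.

(2) Embed the two residue fields in one field $k$, over the residue field of the common preimage. We obtain ring maps $\phi\colon\Rep(S)\to k$ and $\phi'\colon\Rep(S')\to k$. They agree on $\Rep(G)$, and they are injective on $\widehat S$ and $\widehat{S'}$.

Let $V$ be a representation of $G$ of dimension $d$. Applying $\phi$ to the polynomial $\sum_i(-1)^i[\bigwedge^iV]\,t^{d-i}$ gives $\prod_\chi(t-\phi(\chi))$, where $\chi$ runs through the weights of $V|_S$. The same holds for $\phi'$. So the weights of $V|_S$ and of $V|_{S'}$ define the same multiset in $k^\times$. Every character of $S$ or $S'$ is a weight of some $V$. Hence $\phi(\widehat S)=\phi'(\widehat{S'})$, and the resulting isomorphism $\widehat{S'}\cong\widehat S$ matches the weights of every $V$. Its dual satisfies the hypothesis of (1), by Remark~\ref{Rem:cyclic}.
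\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
The first homeomorphism is part of Theorem~\ref{Thm:quillen}. Let $j\colon X_G\to X_U$ be induced by the inclusion. It is closed, because finitely many $X_{H_i}$ cover $X_G$ and each map $X_{H_i}\to X_U$ is closed.

Next we show that $j$ is injective. Represent two points of $X_G$ by vertex pairs $(S,Q)$ and $(S',Q')$, and suppose that they have the same image. By Proposition~\ref{Prop:descent}(1) for $U$, some conjugation $f\colon S\to S'$ in $U$ carries one pair to the other. It is compatible with the restrictions from $\Rep(U)$. Since $\Rep(U)\to\Rep(G)$ is onto, it is also compatible with those from $\Rep(G)$. By Lemma~\ref{Lem:characters}(1), $f$ is a conjugation in $G$. So the two points are equal.

The image of $j$ lies in $\rho_U^{-1}(\Spec\Rep(G))$ by naturality. Conversely, let $P$ be a point of this set. As $\rho_G$ is surjective, there is $P'\in X_G$ with $\rho_U(jP')=\rho_U(P)$. Represent $P$ and $P'$ by vertex pairs $(S,Q)$ and $(S',Q')$, with $S\le U$ and $S'\le G$. The faithful primes $\rho_S(Q)$ and $\rho_{S'}(Q')$ have the same preimage in $\Rep(U)$. By Lemma~\ref{Lem:characters}(2), $S$ is conjugate in $U$ to $S'$. Hence $P$ comes from $X_{S'}$, and so from $X_G$.
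\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:ideals}]
Let $A\in\KK^G$. Its support is the union of the images of the sets $\supp\Res^G_{H_i}A$. By Proposition~\ref{Prop:descent}(3) for $U$, we have $j(\supp A)=\supp A'$ for some $A'\in\KK^U$. Since $j$ is injective, $\supp A=\supp\Res^U_GA'$.

(1) We have just seen that the supports in $X_G$ correspond to the supports in $X_U$ that lie in $j(X_G)$. By Theorem~\ref{Thm:main}, $j(X_G)$ is the support of the tensor product of the cones of $a_1,\dots,a_r$. By Theorem~\ref{Thm:quillen} and Proposition~\ref{Prop:descent}(3), supports in $X_U$ correspond to $W$-invariant supports in $X_T$. A $W$-invariant union of supports is a union of $W$-invariant supports, since $W$ is finite. Now apply (S2).

(2) Let $D=A'\rtimes T$, with the trivial action. Lemma~\ref{Lem:PV} gives $\Res^U_TA'\in\Thick(D)$. The algebra $A'$ is a retract of $C(U/T)\otimes A'\cong\Ind_T^U\Res^U_TA'$, so it lies in $\Thick(C(U/T)\otimes D)$. For a product of unitary groups, $C(U/T)\cong\unit^{\oplus|W|}$ in $\KK^U$; see \cite{MN07}. Hence $\Res^U_GA'\in\Thick(D)$.
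\end{proof}

\section{Cyclic groups and cyclotomic coefficients}\label{sec:cyclic}

Let $C$ be cyclic of order $n$. Fix a generator $g$, and write $\theta=\theta_g$ and $e=e_C$. The twist is natural for all morphisms in $\KK^C$. Indeed, represent $x\in\KK^C(A,B)$ by a Kasparov module with invariant operator. The action of $g$ on this module is then an isomorphism between the cycles for $\theta(B)\circ x$ and $x\circ\theta(A)$.

\begin{Lem}\label{Lem:retract}
Let $A\in\KK^C$, and give $A\rtimes C$ the trivial action. There are morphisms
\[
A\xrightarrow{\ i\ }A\rtimes C\xrightarrow{\ r\ }A\qquad\text{with}\qquad r\circ i=1+\theta+\dots+\theta^{n-1}.
\]
They commute with suspension and with equivariant $*$-homomorphisms.
\end{Lem}

\begin{proof}
Let $\alpha$ be the action, and let $v_h$ be the canonical unitary multipliers of $A\rtimes C$. For $i$, take $A\rtimes C$ as a Hilbert module over itself. Let $A$ act by left multiplication and let $h\in C$ act by $y\mapsto v_hy$. For $r$, take $A\rtimes C$ as a Hilbert $A$-module, using the canonical conditional expectation. Let $A\rtimes C$ act by left multiplication and let $h$ act by $y\mapsto yv_h^*$. Both are equivariant correspondences with left action by compact operators, and both are natural in $A$.

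Their composite is the $A$-bimodule $\bigoplus_{k\in C}v_kA$, with the action $y\mapsto v_hyv_h^*$. As $C$ is abelian, each summand is isomorphic to $A$ as an equivariant Hilbert module. The left action on the $k$-th summand is $\alpha_k^{-1}$.
\end{proof}

Write $\Rep(C)=\Z[x]/(x^n-1)$. Inverting $e=\prod_{k=1}^{n-1}(1-x^k)$ inverts all cyclotomic factors of $x^n-1$ but the $n$-th, and modulo that factor $e=n$. So $\Rep(C)[e^{-1}]=\Lambda_n$.

By \cite[Thm.\,3.6]{Bal10}, the quotient $\KK^C/\ideal{\cone(e)}$ has morphism groups $\KK^C(A,B)\otimes_{\Rep(C)}\Lambda_n$. Let $\cat Q$ be its idempotent completion, which is tensor triangulated by \cite{BS01}. By \cite[Props.\,3.11 and 3.13]{Bal05},
\[
\Spc\cat Q=\{P\in X_C\mid e\notin\rho_C(P)\}=X_C^\circ.
\]
For $k\in\Z/n$, let $\cat Q_k\subseteq\cat Q$ be the full subcategory on which $\theta=\zeta^k$.

\begin{Prop}\label{Prop:graded}
With this notation:
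\begin{enumerate}[\rm(1)]
\item $\cat Q=\prod_k\cat Q_k$ as a triangulated category, and $\cat Q_k\otimes\cat Q_l\subseteq\cat Q_{k+l}$.
\item Trivial actions define a tensor equivalence $\KK\otimes\Lambda_n\simeq\cat Q_0$. The exact triangles of $\cat Q_0$ are the retracts of images of exact triangles of $\KK$.
\item The inclusion of $\cat Q_0$ induces a homeomorphism $X_C^\circ\cong\Spc(\KK\otimes\Lambda_n)$. Automorphisms of $C$ act on the target through their action on $\Lambda_n$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The natural idempotents $\frac1n\sum_j\zeta^{-jk}\theta^j$ are orthogonal and sum to $1$. They commute with suspension. So they split every object as $A=\bigoplus_kA_k$, and likewise every morphism and every exact triangle. The statement on tensor products holds because the twist is monoidal.

(2) For trivial actions, the isotypic decomposition of Kasparov modules gives $\KK^C(A,B)\cong\KK(A,B)\otimes\Rep(C)$. So $\KK\otimes\Lambda_n\to\cat Q_0$ is a fully faithful tensor functor. For $A\in\KK^C$, Lemma~\ref{Lem:retract} shows that the projection onto $A_0$ is $\frac1n\,r\circ i$. Hence $A_0$ is a retract of the trivial action on $A\rtimes C$. Every object of $\cat Q_0$ is a retract of some $A_0$, so the functor is an equivalence.

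An exact triangle in $\cat Q_0$ is a retract of the image of a mapping cone triangle $\Delta$ of $\KK^C$, and hence of its component $\Delta_0$. By the naturality in Lemma~\ref{Lem:retract}, $\Delta_0$ is a retract of the mapping cone triangle $\Delta\rtimes C$. Conversely, retracts of exact triangles are exact.

(3) For $A\in\cat Q$, the object $(A^{\otimes n})_0$ is a summand of $A^{\otimes n}$, and it has each $A_k^{\otimes n}$ as a summand. Therefore
\begin{equation}\label{eq:support}
\supp A=\supp\,(A^{\otimes n})_0.
\end{equation}
By Remark~\ref{Rem:embedding}, $\Spc\cat Q\to\Spc\cat Q_0$ is an embedding. It is surjective by Lemma~\ref{Lem:image}(2), applied to the functor $I(A)=A_0$ and the object $\unit$. An automorphism of $C$ fixes trivial actions and acts on $\KK(A,B)\otimes\Rep(C)$ through $\Rep(C)$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:finite}]
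Let $G$ be countable and discrete. For finite abelian $H\le G$, the image of $\pi_H$ is $\supp C_0(G/H)$ by Proposition~\ref{Prop:descent}(2). For any finite $H$, this support is covered by the images for the abelian subgroups of $H$, by Lemmas~\ref{Lem:image}(2) and~\ref{Lem:cover}. So the union in the theorem is the union of the images of the $\pi_H$ with $H$ finite abelian. It is all of $X_G$ when $G$ is finite.

By Proposition~\ref{Prop:descent}(1) and Remark~\ref{Rem:cyclic}, this set is the disjoint union of the $\pi_C(X_C^\circ)$ over the conjugacy classes of finite cyclic subgroups. The fibres of $\pi_C$ on $X_C^\circ$ are the $N_G(C)$-orbits. The map $\pi_C$ is closed, and the open set $X_C^\circ\subseteq X_C$ is the full preimage of its image. Hence that image is locally closed and carries the quotient topology. Proposition~\ref{Prop:graded}(3) finishes the proof.
\end{proof}

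\begin{Rem}
For finite $G$, inclusions of supports can thus be tested in non-equivariant KK-theory. For $A\in\KK^G$ and a cyclic subgroup $C$ of order $n$, put $\Phi_C(A)=(\Res^G_CA^{\otimes n})_0\in\KK\otimes\Lambda_n$. By the Green--Julg theorem, this object represents the functor
\[
D\longmapsto\KK(D,A^{\otimes n}\rtimes C)\otimes_{\Rep(C)}\Lambda_n,
\]
where $C$ acts diagonally. By \eqref{eq:support} and Theorem~\ref{Thm:finite}, a tensor power of $A$ lies in $\ideal B$ if and only if, for every cyclic $C\le G$, a tensor power of $\Phi_C(A)$ lies in $\ideal{\Phi_C(B)}$.
\end{Rem}

\section{The equivariant bootstrap category}\label{sec:boot}

Let $G$ be finite and put $\Cell(G)=\Loc(C(G/H)\mid H\le G)$. A separable C*-algebra satisfies the UCT exactly when it lies in $\Cell(1)$.

We use standard properties of homotopy colimits. For a finite abelian group $H$, we have $A[e_H^{-1}]\cong A\otimes\unit[e_H^{-1}]$, and $e_H$ acts invertibly on this object. In particular, $\unit[e_H^{-1}]$ is idempotent. The cone of $A\to A[e_H^{-1}]$ lies in $\Loc(\cone(e_H)\otimes A)$. The following lemma is a variant of the reduction to cyclic subgroups in \cite{AK18}.

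\begin{Lem}\label{Lem:generation}
Every $A\in\KK^G$ lies in the localizing subcategory generated by the algebras $\Ind_C^G(A[e_C^{-1}])$, for cyclic $C\le G$.
\end{Lem}

\begin{proof}
By the projection formula we may take $A=\unit$. We use induction on $|G|$. By Lemma~\ref{Lem:cover} we may assume that $G$ is abelian. The object $\cone(e_G)$ is an iterated extension of the objects $\cone(1-\chi)$ with $\chi\ne1$. Each of these is, up to suspension, the function algebra of a circle with stabilizer $\ker\chi$. So it lies in $\Thick(C(G/\ker\chi))$. By the inductive hypothesis, the cone of $\unit\to\unit[e_G^{-1}]$ lies in the required subcategory.

If $G$ is cyclic, $\unit[e_G^{-1}]$ is one of the generators. If not, every element of $G$ lies in the kernel of a nontrivial character. Then $e_G=0$ and $\unit[e_G^{-1}]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:boot}]
Let $C\le G$ be cyclic of order $n$, and keep the notation $\theta$, $e$ of Section~\ref{sec:cyclic}. First let $u\colon\unit\to A$ be idempotent in $\KK^C$. Naturality gives $\theta\circ u=u$. Since $u\otimes1_A$ is invertible, $\theta\otimes1_A$ is the identity. Hence
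\[
(1_A\otimes u)\circ\theta=(\theta\otimes1_A)\circ(1_A\otimes u)=1_A\otimes u,
\]
and so $\theta(A)=1$. This applies also to $\unit[e^{-1}]$. As the twist is monoidal, the last assertion of the theorem follows.

Suppose that (1) and (2) hold. The integer $n$ acts invertibly on $A[e^{-1}]$, because $\Rep(C)[e^{-1}]=\Lambda_n$. By (2) and Lemma~\ref{Lem:retract}, $A[e^{-1}]$ is a retract of the trivial action on $A[e^{-1}]\rtimes C$. This algebra is a homotopy colimit of copies of $A\rtimes C$, so it lies in $\Cell(1)$ by (1). Thus $A[e^{-1}]\in\Cell(C)$ for every $C$. Lemma~\ref{Lem:generation} gives $A\in\Cell(G)$.

Conversely, let $A\in\Cell(G)$. Restriction and crossed products preserve cell algebras, which gives (1). The element $e$ restricts to zero on every proper subgroup of $C$. Therefore $A[e^{-1}]\in\Loc(\unit[e^{-1}])$. The objects on which the natural endomorphism $p=1+\theta+\dots+\theta^{n-1}$ is invertible form a localizing subcategory. It contains $\unit[e^{-1}]$, and hence $A[e^{-1}]$. Since $\theta p=p$, we obtain (2).
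\end{proof}

\begin{Rem}\label{Rem:cell}
For a compact Lie group $G$, let $\Cell(G)^c$ be the thick subcategory generated by the $C(G/H)$. These subcategories are closed under tensor products, restriction and induction. So the proof of Theorem~\ref{Thm:main} applies to them unchanged. For a torus, $\Cell(T)^c=\Thick(\unit)$ by \eqref{eq:koszul}, and its spectrum is $\Spec\Rep(T)$ by \cite[Thm.\,1.1]{DS16}. Since $\Rep(U)=\Rep(T)^W$, we get $\Spc\Cell(G)^c\cong\Spec\Rep(G)$. This contains the theorem of \cite{DM20}, without the use of K\"ohler's universal coefficient theorem.
\end{Rem}

\begin{Rem}\label{Rem:limits}
No such absolute statement holds for the whole category. Let $A,B\in\Cell(1)$ have K-theory $\mathbb Q$ and $\mathbb Q/\Z$, so that $A\otimes B\cong0$. Let $\cat J\subseteq\KK$ be the ideal of objects whose identity has finite additive order. No tensor power of $A$ or of $B$ lies in $\cat J$. By (S1), some prime containing $\cat J$ misses $A$, and some prime containing $\cat J$ misses $B$. These primes are distinct, and both lie over the zero ideal of $\Z$. The space $\Spc\KK$ also has to account for the algebras that fail the UCT, and its computation is the part of the problem that this article leaves open.
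\end{Rem}

\begin{thebibliography}{BCHNP}

\bibitem[AK18]{AK18}
Y.~Arano and Y.~Kubota.
A categorical perspective on the Atiyah--Segal completion theorem in KK-theory.
\emph{J. Noncommut. Geom.} 12 (2018), 779--821.

\bibitem[Ati68]{Ati68}
M.~F. Atiyah.
Bott periodicity and the index of elliptic operators.
\emph{Quart. J. Math. Oxford} 19 (1968), 113--140.

\bibitem[Bal05]{Bal05}
P.~Balmer.
The spectrum of prime ideals in tensor triangulated categories.
\emph{J. Reine Angew. Math.} 588 (2005), 149--168.

\bibitem[Bal10]{Bal10}
P.~Balmer.
Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings.
\emph{Algebr. Geom. Topol.} 10 (2010), 1521--1563.

\bibitem[Bal16]{Bal16}
P.~Balmer.
Separable extensions in tensor-triangular geometry and generalized Quillen stratification.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 907--925.

\bibitem[BDS15]{BDS15}
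P.~Balmer, I.~Dell'Ambrogio and B.~Sanders.
Restriction to finite-index subgroups as \'etale extensions in topology, KK-theory and geometry.
\emph{Algebr. Geom. Topol.} 15 (2015), 3025--3047.

\bibitem[BS01]{BS01}
P.~Balmer and M.~Schlichting.
Idempotent completion of triangulated categories.
\emph{J. Algebra} 236 (2001), 819--834.

\bibitem[BCHNP]{BCHNP}
T.~Barthel, N.~Castellana, D.~Heard, N.~Naumann and L.~Pol.
Quillen stratification in equivariant homotopy theory.
arXiv:2301.02212.

\bibitem[BD26]{BD26}
U.~Bunke and B.~D\"unzinger.
$G$-categories, bootstrap classes and UCT.
arXiv:2609.28254.

\bibitem[CE01]{CE01}
J.~Chabert and S.~Echterhoff.
Twisted equivariant KK-theory and the Baum--Connes conjecture for group extensions.
\emph{K-Theory} 23 (2001), 157--200.

\bibitem[Del10]{Del10}
I.~Dell'Ambrogio.
Tensor triangular geometry and KK-theory.
\emph{J. Homotopy Relat. Struct.} 5 (2010), 319--358.

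\bibitem[DMa24]{DMa24}
I.~Dell'Ambrogio and R.~Martos.
Stratification in equivariant Kasparov theory.
arXiv:2412.21109.

\bibitem[DM20]{DM20}
I.~Dell'Ambrogio and R.~Meyer.
The spectrum of equivariant Kasparov theory for cyclic groups of prime order.
arXiv:2009.05424.

\bibitem[DS16]{DS16}
I.~Dell'Ambrogio and D.~Stanley.
Affine weakly regular tensor triangulated categories.
\emph{Pacific J. Math.} 285 (2016), 93--109.

\bibitem[Ill83]{Ill83}
S.~Illman.
The equivariant triangulation theorem for actions of compact Lie groups.
\emph{Math. Ann.} 262 (1983), 487--501.

\bibitem[IO26]{IO26}
M.~Izumi and K.~Ohara.
Toward the classification of strongly self-absorbing C*-dynamical systems of compact groups.
arXiv:2603.12966.

\bibitem[Kas88]{Kas88}
G.~G. Kasparov.
Equivariant KK-theory and the Novikov conjecture.
\emph{Invent. Math.} 91 (1988), 147--201.

\bibitem[MN06]{MN06}
R.~Meyer and R.~Nest.
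The Baum--Connes conjecture via localisation of categories.
\emph{Topology} 45 (2006), 209--259.

\bibitem[MN07]{MN07}
R.~Meyer and R.~Nest.
An analogue of the Baum--Connes isomorphism for coactions of compact groups.
\emph{Math. Scand.} 100 (2007), 301--316.

\bibitem[Qui71]{Qui71}
D.~Quillen.
The spectrum of an equivariant cohomology ring, I, II.
\emph{Ann. of Math.} 94 (1971), 549--602.

\bibitem[Seg68]{Seg68}
G.~Segal.
The representation ring of a compact Lie group.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 34 (1968), 113--128.

\end{thebibliography}

\end{document}
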